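# ICOSAHEDRAL GROUPS ON K3 SURFACES: A CORRECTION AND A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract.** D.-Q. Zhang stated that a finite group acting faithfully on a K3 surface, with $A_5$ as a normal subgroup, is one of four groups. We show by explicit examples that this statement is false. The correct list has eight groups, and we obtain it by a short count of fixed points. We also prove that the original statement fails for exactly five pairs of a surface and a group.

## Introduction

All surfaces in this note are complex and projective. Let $G$ be a finite group acting faithfully on a K3 surface $X$, and let $\omega_X$ be a non-zero holomorphic 2-form. The rule $h^*\omega_X=\alpha(h)\omega_X$ defines a character $\alpha$ of $G$. Its kernel $G_N$ is the **symplectic** part of $G$. Its image is the group $\mu_I$ of $I$-th roots of unity, where $I=I(G)$ is the **transcendental value**.

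The groups $G_N$ were classified by Nikulin [Ni], Mukai [Mu] and Xiao [Xi]. The non-trivial perfect ones are $A_5$, $L_2(7)$, $A_6$ and $M_{20}$. Extensions of the last three were studied in [OZ], [KOZ] and [Ko].

For $A_5$, the main result of Zhang [Z1, Theorems A and B] asserts that if $A_5$ is normal in $G$, then $I\le 2$ and $G$ is $A_5$, $S_5$, $A_5\times\mu_2$ or $S_5\times\mu_2$. **This assertion is false, so it cannot be proved as stated.** For instance,

$$\sum_{j=1}^5x_j=\sum_{j=1}^5x_j^2=y^3+\sum_{j=1}^5x_j^3=0$$

defines a smooth K3 surface in $\mathbf P^5$. The group $S_5\times\mu_3$ acts faithfully on it, by permuting the $x_j$ and scaling $y$.

We keep the hypotheses of [Z1] and prove the correct conclusion.

**Theorem A.** *Let $G$ be a finite group of automorphisms of a K3 surface, having $A_5$ as a normal subgroup. Then $G$ appears in the following table, and every entry occurs.*

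| $I(G)$ | $G$, when $G_N=A_5$ | $G$, when $G_N=S_5$ |
|---|---|---|
| 1 | $A_5$ | $S_5$ |
| 2 | $A_5\times\mu_2,\ \ S_5$ | $S_5\times\mu_2$ |
| 3 | $A_5\times\mu_3$ | none |
| 4 | $A_5:\mu_4$ | none |
| 6 | $A_5\times\mu_6,\ \ S_5\times\mu_3$ | none |

*In the semi-direct product $A_5:\mu_4$, a generator of $\mu_4$ acts as conjugation by a transposition.*

The first two rows form Zhang's list. The other rows come from the three constructions $X_B$, $X_E$, $X_V$ of Example 1.4, and from no others.

**Theorem B.** *In Theorem A, assume that $I(G)\ge3$. Then $(X,G)$ is isomorphic to exactly one of*

$$(X_B,A_5\times\mu_3),\quad (X_B,S_5\times\mu_3),\quad (X_E,A_5\times\mu_3),\quad (X_E,A_5\times\mu_6),\quad (X_V,A_5:\mu_4).$$

Thus Theorems A and B of [Z1] hold for all pairs except these five. Theorem C of [Z1] has to be amended as follows.

**Theorem C.** *Let $G$ be a finite group of automorphisms of a K3 surface $X$, having a non-trivial perfect subgroup.*

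(1) *We have $I(G)\in\{1,2,3,4,6\}$. If $I(G)$ is $3$ or $6$, then $(X,G)$ is one of the first four pairs in Theorem B.*

(2) *If $I(G)=4$, then $G_N$ is $A_5$, $L_2(7)$, $A_6$ or $M_{20}$. Each of these gives exactly one pair $(X,G)$, up to isomorphism.*

**Remark D.** (1) Two inputs to the proof in [Z1] are incorrect. The exclusion of $3\mid I$, quoted there from [Z2, Theorem 3.1], is contradicted by $X_B$ and $X_E$. The exclusion of $I=4$ uses [Z1, Lemma 1.2(2)]. That lemma bounds by 18 the Euler number of the fixed locus of a non-symplectic involution, on the ground that $A_5$ does not act on Vinberg's surface of discriminant 4. But this surface is $X_V$, the group $A_5$ does act on it, and the Euler number is 20.

(2) Brandhorst and Hofmann [BHo] classified finite group actions on K3 surfaces up to deformation, using the Torelli theorem and computer enumeration of lattices. Their work covers the present situation, so we claim no priority for the lists themselves. We do not use their classification and have not compared our lists with their data. Our contribution is a short proof by hand.

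(3) The surfaces are known. Triple covers of the types $X_B$ and $X_E$ appear in Artebani–Sarti [AS]. The surface $X_V$ is studied by Vinberg [Vi], and the lifting of $S_5$ used below is described by Sienkiewicz [Si].

(4) In Theorem C, the cases $L_2(7)$, $A_6$ and $M_{20}$ are quoted from the literature, as they are in [Z1].

The proof of Theorem A uses Nikulin's fixed point numbers, the two Lefschetz formulas and two characters of $S_5$. It needs no Niemeier lattices, discriminant forms, Torelli theorem, classification of symplectic groups or machine calculation.

Three ideas are taken from [Z1]: decomposing the cohomology under $A_5$, letting $A_5$ permute isolated fixed points, and comparing an element of order 4 with its product by an element of order 3. We prove whatever we use of them. The saving comes from working with rational multiplicity spaces of dimension 2. On these, an element of order 3 has only two possible traces, and the square of an element of order 4 is a scalar. For Theorem B we follow Frantzen's method [Fr] of studying a rational quotient of $X$ equivariantly.

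**Notation.**

**1.** We write $e(\cdot)$ for the topological Euler number, $X^h$ for the fixed locus of $h$, and $\rho$ for the Picard number. We put $H=H^2(X,\mathbf Q)$.

**2.** We fix $\tau=(345)$ and $\delta=(12345)$ in $A_5$, and put $i=\sqrt{-1}$ and $\zeta_3=\exp(2\pi i/3)$.

**3.** Pairs $(X,G)$ and $(X',G')$ are isomorphic if some isomorphism $X\to X'$ conjugates $G$ onto $G'$.

## §1. Preliminaries and examples

**(1.0).** We use the following standard facts. Here $h$ is an automorphism of finite order of a K3 surface $X$.

**1.0A.** A perfect group acts symplectically, since it has no non-trivial linear characters. If $h$ and $k$ commute and have coprime orders, then $X^{hk}=X^h\cap X^k$.

**1.0B.** A finite group of automorphisms of a smooth surface is linearizable near a fixed point, so it acts faithfully on the tangent plane there. In particular, for $h\ne1$, the locus $X^h$ is a disjoint union of points and smooth curves. At $P\in X^h$ we have $\det(dh_P)=\alpha(h)$.

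**1.0C** ([Ni, §5]). A symplectic $h$ has order at most 8. If its order is $2,3,4,5,6$, it has exactly $8,6,4,4,2$ fixed points, respectively.

**1.0D.** The topological Lefschetz formula is $e(X^h)=2+\operatorname{Tr}(h|H)$. For $\zeta=\alpha(h)\neq1$, the holomorphic Lefschetz formula [ASi, §4] is

$$1+\zeta^{-1}=\sum_P\frac1{\det(1-dh_P)}+n\,\frac{1+\zeta}{(1-\zeta)^2}.$$

Here $P$ runs over the isolated fixed points, and $2n$ is the total Euler number of the fixed curves.

**Lemma 1.1.** *Let $m$ be the number of isolated fixed points of $h$.*

(1) *If $\alpha(h)\ne\pm1$, then $X^h\neq\emptyset$.*

(2) *If $h^3=1$ and $\alpha(h)=\zeta_3$, then $e(X^h)=3m-6$.*

(3) *If $h^4=1$ and $\alpha(h)=i$, then $4$ divides $e(X^h)$.*

*Proof.* In (1), the left side of the holomorphic formula is non-zero.

In (2) and (3), the eigenvalues at an isolated fixed point differ from 1 and have product $\alpha(h)$. They are therefore $(\zeta_3^2,\zeta_3^2)$ and $(-1,-i)$, respectively. After division by $1+\zeta^{-1}$, the holomorphic formula becomes $1=(m-n)/3$ in (2) and $1=m/4-n/2$ in (3). So $e(X^h)=m+2n$ equals $3m-6$ and $4+4n$, respectively. ∎

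In the next two lemmas and in §2, the group $G$ is as in Theorem A. Conjugation on $A_5$ gives a homomorphism $G\to\operatorname{Aut}(A_5)=S_5$, which we write as $h\mapsto\bar h$.

**Lemma 1.2.** *The map $h\mapsto(\bar h,\alpha(h))$ identifies $G$ with one of*

$$S_5\times\mu_I,\qquad A_5\times\mu_I,\qquad \Gamma_I=\{(s,\zeta)\in S_5\times\mu_I:\operatorname{sgn}s=\zeta^{I/2}\}\quad(I\text{ even}).$$

*We have $G_N=S_5$ in the first case and $G_N=A_5$ in the others. Moreover, $\Gamma_2\cong S_5$, $\Gamma_4=A_5:\mu_4$ and $\Gamma_6\cong S_5\times\mu_3$.*

*Proof.* Suppose that the kernel contains an element $k$ of prime order $p$. Then $k\delta$ (if $p\ne5$) or $k\tau$ (if $p=5$) is symplectic of order at least 10, contrary to (1.0C). So the map is injective.

It sends $A_5$ onto $A_5\times1$. Hence $G/A_5$ is a subgroup of $\{\pm1\}\times\mu_I$ projecting onto $\mu_I$. Such a subgroup is either the whole product or the graph of a homomorphism $\mu_I\to\{\pm1\}$. This gives the three cases.

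The group $\Gamma_4$ is generated by $A_5$ and $((12),i)$. The other two isomorphisms are given by $(s,\zeta)\mapsto(s,\zeta^2)$. ∎

The permutation representations of $S_5$ on letters and on unordered pairs of letters are $\mathbf Q\oplus V_4$ and $\mathbf Q\oplus V_4\oplus V_5$. Both $V_4$ and $V_5$ are absolutely irreducible under $A_5$. The table lists their characters, together with the trace $\psi$ on $H$ of a symplectic automorphism of the same order, given by (1.0C) and (1.0D).

| class | $1$ | $(12)$ | $(12)(34)$ | $\tau$ | $(1234)$ | $\delta$ | $(12)\tau$ |
|---|---|---|---|---|---|---|---|
| size | 1 | 10 | 15 | 20 | 30 | 24 | 20 |
| $\chi_4$ | 4 | 2 | 0 | 1 | 0 | −1 | −1 |
| $\chi_5$ | 5 | 1 | 1 | −1 | −1 | 0 | 1 |
| $\psi$ | 22 | 6 | 6 | 4 | 2 | 2 | 0 |

We regard $V_4$ and $V_5$ as $G$-modules through $h\mapsto\bar h$.

**Lemma 1.3.** (1) *There are rational representations $W_1,W_4,W_5$ of $G/A_5$, of dimensions $4,2,2$, such that*

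$$H\cong W_1\oplus(V_4\otimes W_4)\oplus(V_5\otimes W_5)$$

*as $G$-modules. If $t_j$ is the character of $W_j$, then for every $h\in G$,*

$$e(X^h)=2+t_1(h)+\chi_4(\bar h)\,t_4(h)+\chi_5(\bar h)\,t_5(h).\tag{$*$}$$

(2) *The eigenvalues of $h$ on $W_1$ are $\alpha(h),\ \alpha(h)^{-1},\ 1,\ \varepsilon$, where $\varepsilon=\pm1$. Consequently $I\in\{1,2,3,4,6\}$.*

*Proof.* (1) The table shows that $\psi=4+2\chi_4+2\chi_5$ on $A_5$. Take $W_1=H^{A_5}$, and $W_j=\operatorname{Hom}_{A_5}(V_j,H)$ for $j=4,5$. Formula $(*)$ is then (1.0D).

(2) The space $W_1\otimes\mathbf C$ contains $\omega_X$, its conjugate, and a $G$-invariant ample class. These give the first three eigenvalues. Since $t_1(h)$ is rational, the fourth is real, hence $\pm1$. Therefore $\alpha(h)+\alpha(h)^{-1}$ is rational, and $\alpha(h)$ has order $1,2,3,4$ or $6$. ∎

The following examples realize all the entries in Theorem A.

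**Example 1.4.** Put $p_k=x_1^k+\dots+x_5^k$. In $\mathbf P^4$, the quadric surface $p_1=p_2=0$ and the Clebsch cubic surface $p_1=p_3=0$ are smooth.

Their intersection, Bring's curve, is also smooth. Indeed, at a singular point the Vandermonde determinant shows that the coordinates take at most two values $u,v$, say $r$ and $5-r$ times with $1\le r\le4$. The equations $ru+(5-r)v=ru^2+(5-r)v^2=0$ then force $u=v=0$.

(1) **The entries with $I\le2$** (Mukai's surface [Mu]; compare [Z1, Example 1.10]). The surface $p_1=p_2+y^2=p_3=0$ is a double cover of the cubic, branched along Bring's curve. It is thus a smooth complete intersection of type $(2,3)$ in a $\mathbf P^4$, hence a K3 surface.

The group $S_5\times\mu_2$ acts faithfully on it. A transposition and the map $y\mapsto-y$ each fix a curve pointwise, so $\alpha(s,\zeta)=\zeta\operatorname{sgn}s$ by (1.0B). The five subgroups containing $A_5$ give the five entries with $I\le2$.

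(2) **The groups $S_5\times\mu_3$ and $A_5\times\mu_3$.** Let

$$X_B=\{p_1=p_2=p_3+y^3=0\}\subset\mathbf P^5.$$

This is a cyclic triple cover of the quadric, branched along Bring's curve, and is a K3 surface for the same reason. The group $S_5\times\mu_3$ acts faithfully, with $\alpha(s,\zeta)=\zeta\operatorname{sgn}s$. It has $I=6$, and its subgroup $A_5\times\mu_3$ has $I=3$. The fixed locus of $\mu_3$ is Bring's curve, which is connected.

(3) **The groups $A_5\times\mu_6$ and $A_5\times\mu_3$.** The binary icosahedral group $\widetilde A\subset SL_2(\mathbf C)$ preserves Klein's form [Kl]

$$f(s,t)=st(s^{10}+11s^5t^5-t^{10}).$$

As $f$ has twelve simple zeros, the Weierstrass equation

$$X_E:\quad y^2=x^3+f(s,t)$$

defines a smooth elliptic K3 surface over $\mathbf P^1$. Here $s,t,x,y$ have weights $1,1,4,6$.

Let $\widetilde A$ act on $(s,t)$ and fix $x$ and $y$. The element $-1$ acts trivially on $X_E$, so we obtain an action of $A_5$. It commutes with $(x,y)\mapsto(\zeta^2x,\zeta^3y)$ for $\zeta\in\mu_6$. This map multiplies the 2-form $(s\,dt-t\,ds)\wedge dx/y$ by $\zeta^{-1}$. Hence $A_5\times\mu_6$ acts faithfully with $I=6$. The fixed locus of $\mu_3$ is the disjoint union of the zero section and the curve $x=0$.

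(4) **The group $A_5:\mu_4$.** Let $Z$ be the del Pezzo surface of degree 5. It is unique up to isomorphism, and $\operatorname{Aut}(Z)=S_5$. It contains exactly ten lines, whose sum $\Delta\in|-2K_Z|$ has 15 nodes and no other singularities [Do, §8.5].

Blow up the nodes. The strict transform of $\Delta$ is a smooth member of $|-2K|$, so the double cover branched along it is a K3 surface $X_V$. Let $z$ be the covering involution. The lifts of the elements of $\operatorname{Aut}(Z)$ form a group $G$ of order 240, with $G/\langle z\rangle=S_5$.

Since $\alpha(z)=-1$, the character $\alpha^2$ factors through $S_5$. So $\alpha^2$ is trivial on the preimage $G_0$ of $A_5$, and $G_0=\operatorname{Ker}(\alpha|G_0)\times\langle z\rangle$. The first factor is a normal subgroup of $G$ isomorphic to $A_5$.

To compute $I$, view $Z$ as the plane blown up at $(1:0:0)$, $(0:1:0)$, $(0:0:1)$ and $(1:1:1)$. Then $X_V$ has the affine model

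$$w^2=uv(u-1)(v-1)(u-v),\qquad \omega=\frac{du\wedge dv}{w}.$$

The map $(u,v,w)\mapsto(v,u,iw)$ belongs to $G$ and multiplies $\omega$ by $i$. As $|G|=240$, we get $G_N=A_5$ and $I=4$. Since $G/\langle z\rangle=S_5$, Lemma 1.2 gives $G=A_5:\mu_4$.

## §2. The fixed loci of central elements

We identify $G$ with a subgroup of $S_5\times\mu_I$, as in (1.2). Only two things remain to be excluded for Theorem A: a symplectic $S_5$ when $3\mid I$, and a central $\mu_4$ when $I=4$.

**Proposition 2.1.** *Suppose that $3\mid I$, and let $z=(1,\zeta_3)\in G$. Then $z$ has no isolated fixed point, $\dim H^z=2$, and $G_N=A_5$.*

*Proof.* By (1.3), the eigenvalues of $z$ on $W_1$ are $\zeta_3,\zeta_3^2,1,1$. Each of $t_4(z)$ and $t_5(z)$ is $2$ or $-1$, because $W_4$ and $W_5$ are rational planes. If $z$ has $m$ isolated fixed points, then (1.1) and $(*)$ give

$$3m-6=3+4t_4(z)+5t_5(z)\le21.$$

Hence $m\le9$.

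The group $A_5$ permutes these $m$ points. The stabilizer of one of them would have index at most 9, so it would be $A_5$, $A_4$ or dihedral of order 10. Each of these groups has more than one involution, so none embeds in $SL_2(\mathbf C)$. By (1.0B), we must have $m=0$.

It follows that $t_4(z)=t_5(z)=-1$. Thus $z$ has no rational eigenvector in $W_4$ or $W_5$, and $H^z=W_1^z$ has dimension 2.

If $G_N=S_5$, then the $z$-stable subspace $\operatorname{Hom}_{G_N}(V_5,H)$ of $W_5$ has dimension

$$\langle\psi,\chi_5\rangle=\frac{110+60+90-80-60}{120}=1.$$

This gives a rational eigenvector, a contradiction. ∎

**Proposition 2.2.** *Suppose that $I=4$, and let $z=(1,-1)\in G$. Then $z$ acts trivially on $W_4$ and as a scalar on $W_5$. Moreover, $X^z\cap X^\delta=\emptyset$ and $G=A_5:\mu_4$.*

*Proof.* By (1.2), $G$ contains an element $g$ equal to $(1,i)$ or $((12),i)$. In either case $g^2=z$, and $g$ commutes with $\tau$. By (1.3), we have $t_1(g)\in\{0,2\}$ and $t_1(z)=0$.

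A rational $2\times2$ matrix whose fourth power is 1 either has square $1$, or has square $-1$ and trace 0. So $z$ acts on $W_4$ and $W_5$ by signs $a$ and $b$. The sets $X^{z\tau}$ and $X^{z\delta}$ are finite by (1.0A) and (1.0C), and $(*)$ gives

$$|X^{z\tau}|=2+2a-2b,\qquad |X^{z\delta}|=2-2a.$$

Suppose that $a=-1$. The first equation forces $b=-1$ and $|X^{z\tau}|=2$. Hence $t_4(g)=t_5(g)=0$. Since $g$ and $g\tau$ have the same image in $G/A_5$, formula $(*)$ gives

$$e(X^g)=e(X^{g\tau})=2+t_1(g)\in\{2,4\}.$$

The value 2 is excluded by (1.1)(3). The value 4 is excluded because $X^{g\tau}\subseteq X^{z\tau}$.

Therefore $a=1$, and $X^z\cap X^\delta=X^{z\delta}$ is empty.

If $h=(1,i)$ belonged to $G$, then $h\delta$ would have a fixed point by (1.1)(1). This point would lie in $X^h\cap X^\delta\subseteq X^z\cap X^\delta$, which is impossible. So $G=\Gamma_4$ by (1.2). ∎

## §3. Proofs of Theorems A, B and C

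**Proof of Theorem A.** By (1.3), we have $I\in\{1,2,3,4,6\}$. For $I\le2$, Lemma 1.2 gives the first two rows of the table. For $I=3$ or $6$, combine (1.2) with (2.1). For $I=4$, apply (2.2). Every entry occurs by (1.4). ∎

The rest of this section concerns uniqueness. We need three more standard facts.

**3.0A. Cyclic quotients.** Let $z$ be a non-symplectic automorphism of prime order $p$, whose fixed locus is non-empty and has no isolated point. Then $Y=X/\langle z\rangle$ is smooth, the branch curve $B\cong X^z$ is smooth, and

$$pK_Y+(p-1)B\equiv0.$$

Hence $Y$ is rational by Castelnuovo's criterion, and $\operatorname{Pic}(Y)\otimes\mathbf Q\cong H^z$.

The element $z$ acts on the normal bundles of all its fixed curves by the same scalar. So $X$ is obtained by taking a $p$-th root of the equation of $B$. As $\operatorname{Pic}(Y)$ is torsion-free, $(Y,B)$ determines this cover. If $z$ is central in $G$, then $G/\langle z\rangle$ acts faithfully on $Y$, and $G$ consists of all lifts of its elements.

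**3.0B. The icosahedral group** (see [Kl]). The group $\widetilde A$ is perfect and has exactly two irreducible representations $U,U'$ of dimension 2. They differ by an automorphism of $\widetilde A$, and give the two inequivalent faithful actions of $A_5$ on $\mathbf P^1$. Their symmetric cubes are irreducible. There is no non-zero invariant binary form of degree $1,\dots,11$, and $f$ spans the invariants of degree 12. In $PGL_2(\mathbf C)$, the group $A_5$ is its own normalizer.

**3.0C. Equivariant Mori theory** ([KM, Example 2.18]; see also [Fr]). Let a finite group $\Gamma$ act on a smooth rational surface $Y$. Then at least one of the following holds.

- $Y$ is a del Pezzo surface and $\operatorname{Pic}(Y)^\Gamma$ has rank 1.
- There is a $\Gamma$-equivariant conic bundle $Y\to\mathbf P^1$, and $\operatorname{Pic}(Y)^\Gamma$ has rank 2.
- There is a $\Gamma$-orbit of disjoint $(-1)$-curves. Contracting it lowers the invariant Picard rank by 1.

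**Proposition 3.1.** *In Theorem A, suppose that $3\mid I$. Then $(X,G)$ is one of the first four pairs in Theorem B.*

*Proof.* By (1.1)(1) and (2.1), we may apply (3.0A) to $z=(1,\zeta_3)$. We get $\rho(Y)=2$, so $Y$ is a Hirzebruch surface $\mathbf F_n$. Also $B\equiv-\frac32K_Y$.

Let $N$ be the normalizer of $A_5$ in $\operatorname{Aut}(Y,B)$. We shall show that there are at most two triples $(Y,B,A_5)$ up to isomorphism, and that $|N|\le120$ for each.

*Case $n=0$.* The group $A_5$ preserves both rulings. So $Y=\mathbf P(U_1)\times\mathbf P(U_2)$, where each $U_j$ is $U$, $U'$ or trivial, and not both are trivial.

The curve $B$ has bidegree $(3,3)$. Since $\widetilde A$ is perfect, the equation of $B$ is invariant. By self-duality it is a non-zero equivariant map $\operatorname{Sym}^3U_1\to\operatorname{Sym}^3U_2$. Schur's lemma shows that neither $U_j$ is trivial, and that the equation is unique up to a scalar.

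If $U_1\cong U_2$, this uniqueness makes $B$ three times the diagonal, whereas $B$ is reduced. Thus $Y=\mathbf P(U)\times\mathbf P(U')$, and $B$ is determined.

An automorphism of $Y$ centralizing $A_5$ cannot exchange the two inequivalent factors, so it is trivial by (3.0B). Hence $N$ embeds in $\operatorname{Aut}(A_5)=S_5$.

*Case $n>0$.* Let $E$ be the negative section. The group $A_5$ acts faithfully on the base. Otherwise it would fix the points of $E$, although it has no faithful representation of dimension 2.

The sections disjoint from $E$ form an affine space, so averaging gives an $A_5$-stable one. Taking it as the zero section identifies $Y\setminus E$ with the total space of $\mathcal O(n)$. This bundle has a unique $\widetilde A$-linearization, since $\widetilde A$ is perfect. We thus have coordinates $s,t,y$ of weights $1,1,n$, with $\widetilde A$ acting on $(s,t)$ and fixing $y$.

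The curve $B$ has degree 3 on the fibres, and $B\cdot E=\frac32(2-n)$. Below, $f_j$ denotes an invariant binary form of degree $j$.

If $E\not\subset B$, then $B\cdot E$ is a non-negative integer, so $n=2$ and $B$ misses $E$. Its equation is $y^3+f_2y^2+f_4y+f_6=0$. By (3.0B) this is $y^3=0$, which is not reduced.

So $E\subset B$. As $B$ is smooth, $B\cdot E=E^2=-n$, which gives $n=6$. The curve $B-E$ misses $E$ and has equation $y^2+f_6y+f_{12}=0$. By (3.0B) and reducedness, this becomes $y^2=f$ after rescaling $y$. So the triple is determined.

The group $N$ acts on the base through $A_5$. An element acting trivially on the base has the form $y\mapsto\lambda y+q(s,t)$. It preserves $y^2=f$ only if $q=0$ and $\lambda=\pm1$. Hence $|N|\le120$.

In both cases $G/\langle z\rangle$ is a subgroup of $N$ of order $20I$ containing $A_5$. It equals $A_5$ if $I=3$, and $N$ if $I=6$. By (3.0A), there are at most four pairs $(X,G)$.

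The four pairs in (1.4)(2) and (1.4)(3) are distinguished by the order of $G$ and the connectedness of $X^z$. So they are all the pairs. ∎

**Proposition 3.2.** *In Theorem A, suppose that $I=4$. Then $(X,G)\cong(X_V,A_5:\mu_4)$.*

*Proof.* Take $z=g^2$ as in (2.2). Its fixed locus contains $X^g\neq\emptyset$. It has no isolated fixed point, since its eigenvalues at a fixed point are $1$ and $-1$. So (3.0A) applies, with $B\equiv-2K_Y$, and $G/\langle z\rangle=S_5$ acts faithfully on $Y$.

By (1.3) and (2.2), the group $\operatorname{Pic}(Y)^{A_5}$ has rank 2. Also $\rho(Y)=20$ or $10$, according as $z$ acts on $W_5$ by $1$ or $-1$. Finally, $\delta$ has no fixed point on $B$.

We claim that $\delta$ stabilizes no smooth rational curve $D\subset Y$ with $D^2=-1$ or $0$. For such a curve, adjunction gives $B\cdot D=2$ or $4$. It is not a component of the smooth curve $B$, since a component satisfies $B\cdot D=D^2$. Hence $B\cap D$ consists of between one and four points. If $\delta$ stabilized $D$, it would fix these points, as it has order 5. This proves the claim.

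Now apply (3.0C) with $\Gamma=S_5$. The surface $Y$ is not del Pezzo, because $\rho(Y)\ge10$. It has no equivariant conic bundle, because $\delta$ would stabilize a fibre and each of its at most two components, contrary to the claim.

So we can contract an orbit of $k$ disjoint $(-1)$-curves. The resulting surface $Z$ has invariant Picard rank 1, and is therefore del Pezzo. By the claim, $5$ divides $k$. Then $\rho(Z)=\rho(Y)-k$ is a multiple of 5 between 1 and 9. Hence $Z$ is the del Pezzo surface of degree 5, and $k=5$ or $15$.

If $k=5$, a subgroup $S_4$ fixes a point of $Z$. This contradicts (1.0B), as $S_4$ has no faithful representation of dimension 2. So $k=15$, and $z$ acts trivially on $W_5$. Formula $(*)$ now gives

$$e(B)=e(X^z)=2+0+8+10=20.$$

Thus $B$ has at least ten components. None is contracted, because we saw that no $(-1)$-curve is a component of $B$.

The image of $B$ in $Z$ is numerically $-2K_Z$, so it has anticanonical degree 10. Having at least ten components, it is the sum $\Delta$ of the ten lines. Therefore $X$ is birational over $Z$ to the double cover branched along $\Delta$, which is unique since $\operatorname{Pic}(Z)$ is torsion-free.

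A birational map between K3 surfaces is an isomorphism, so $X\cong X_V$. Under this isomorphism $G$ becomes the group of all lifts of $\operatorname{Aut}(Z)=S_5$, as in (1.4)(4). ∎

**Proof of Theorem B.** By Theorem A, we have $I\in\{3,4,6\}$. Apply (3.1) and (3.2). ∎

**Proof of Theorem C.** By (1.0A), the group $G_N$ is not solvable. The non-solvable finite symplectic groups are $A_5$, $S_5$, $L_2(7)$, $A_6$ and $M_{20}$, by [Mu] and the list in [Xi].

In the first two cases $[G_N,G_N]=A_5$ is normal in $G$, so Theorems A and B apply.

For each of the other three groups, it is known that $I\in\{1,2,4\}$ and that exactly one pair has $I=4$. See [OZ], [KOZ] and [Ko] for the pairs with $I=4$, and [BHa, Theorem 1.1, Table 1 and §5] for a uniform treatment of both assertions. This completes the proof. ∎

## References

Statement numbers in [Z1], [Z2] and [BHa] refer to the arXiv versions.

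[AS] M. Artebani and A. Sarti, Non-symplectic automorphisms of order 3 on K3 surfaces, Math. Ann. 342 (2008), 903–921.

[ASi] M. F. Atiyah and I. M. Singer, The index of elliptic operators. III, Ann. of Math. 87 (1968), 546–604.

[BHa] S. Brandhorst and K. Hashimoto, Extensions of maximal symplectic actions on K3 surfaces, Ann. H. Lebesgue 4 (2021), 785–809; arXiv:1910.05952.

[BHo] S. Brandhorst and T. Hofmann, Finite subgroups of automorphisms of K3 surfaces, Forum Math. Sigma 11 (2023), e54.

[Do] I. V. Dolgachev, Classical Algebraic Geometry: A Modern View, Cambridge University Press, 2012.

[Fr] K. Frantzen, K3-surfaces with special symmetry, Dissertation, Ruhr-Universität Bochum, 2008; arXiv:0902.3761.

[Kl] F. Klein, Lectures on the Ikosahedron and the Solution of Equations of the Fifth Degree, Trübner, 1888.

[KM] J. Kollár and S. Mori, Birational Geometry of Algebraic Varieties, Cambridge University Press, 1998.

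[Ko] S. Kondo, The maximum order of finite groups of automorphisms of K3 surfaces, Amer. J. Math. 121 (1999), 1245–1252.

[KOZ] J. Keum, K. Oguiso and D.-Q. Zhang, The alternating group of degree 6 in the geometry of the Leech lattice and K3 surfaces, Proc. London Math. Soc. 90 (2005), 371–394.

[Mu] S. Mukai, Finite groups of automorphisms of K3 surfaces and the Mathieu group, Invent. Math. 94 (1988), 183–221.

[Ni] V. V. Nikulin, Finite automorphism groups of Kähler K3 surfaces, Trans. Moscow Math. Soc. 38 (1980), 71–135.

[OZ] K. Oguiso and D.-Q. Zhang, The simple group of order 168 and K3 surfaces, in: Complex Geometry (Göttingen, 2000), Springer, 2002, 165–184.

[Si] Ł. Sienkiewicz, Vinberg's $X_4$ revisited, arXiv:1706.02232.

[Vi] E. B. Vinberg, The two most algebraic K3 surfaces, Math. Ann. 265 (1983), 1–21.

[Xi] G. Xiao, Galois covers between K3 surfaces, Ann. Inst. Fourier 46 (1996), 73–88.

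[Z1] D.-Q. Zhang, The alternating groups and K3 surfaces, arXiv:math/0506610.

[Z2] D.-Q. Zhang, Niemeier lattices and K3 groups, arXiv:math/0408106.
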